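\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\def\co{\colon\thinspace}
\def\ep{\epsilon}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\E{\mathcal{E}}
\def\B{\mathcal{B}}
\def\bt{\mathbf{t}}
\def\bu{\mathbf{u}}
\def\bv{\mathbf{v}}
\def\bw{\mathbf{w}}

\title[Displacement energy in quadrics and $\C P^n$]{On the Displacement Energy of Certain Lagrangian Submanifolds of Quadrics and $\C P^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Oakley and Usher constructed Lagrangian circle bundles $L^Q_{k,m}(r)$ in quadrics and $L^P_{k,m}(r)$ in projective spaces, and showed that some of the monotone ones are displaceable. We compute the displacement energy of all the monotone ones other than tori, and of many nonmonotone ones. In the quadric it is $\lfloor k/2\rfloor+1$ times the area of a fiber disk, and so can exceed Chekanov's lower bound by an arbitrarily large factor. In projective space it is a piecewise linear function of $r$ governed by the Euclidean algorithm for $(k+1,m+1)$. For $k<m$ both even there is a short interval of radii on which we prove this formula only as a lower bound.
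\end{abstract}
\maketitle

\section{Introduction}

The question of whether a compact subset $L$ of a symplectic manifold is displaceable has a quantitative counterpart. The \emph{displacement energy} $e(L)\in[0,\infty]$ is the infimum of $\int_0^1(\max H_t-\min H_t)\,dt$ over all Hamiltonians whose time-one map $\phi$ has $\phi(L)\cap L=\varnothing$. When $L$ is a closed Lagrangian submanifold of a closed manifold, Chekanov's theorem \cite{Ch} states that, for any compatible $J$, $e(L)$ is at least the minimal area of a nonconstant $J$-holomorphic sphere or disk with boundary on $L$. In familiar examples, such as a toric fiber displaced by a probe \cite{Mc} from the nearest facet, this is an equality.

This paper concerns the generalized Polterovich submanifolds of Oakley and Usher \cite{OU}, for which the inequality can be strict. We normalize symplectic forms so that a projective line has area $1$; areas and energies should be multiplied by $2\pi$ for comparison with \cite{OU}. Throughout, $0\leq k\leq m$, $m\geq 1$, $n=k+m+1$, and $Q=\{\sum z_j^2=0\}\subset\C P^{n+1}$. For $0<r<1$ the submanifolds in question are
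\begin{align*}
L^Q_{k,m}(r)&=\left\{\left[\sqrt{1-r^2}:(i\cos\theta-r\sin\theta)x:(r\cos\theta+i\sin\theta)y\right]\right\}\subset Q,\\
L^P_{k,m}(r)&=\left\{[\alpha x:\beta y]\ \middle|\ |\alpha|^2+|\beta|^2=1,\ |\alpha^2+\beta^2|^2=1-r^2\right\}\subset\C P^n,
\end{align*}
where $x\in S^k$, $y\in S^m$, $\theta\in\R$ and $\alpha,\beta\in\C$. Each is a Biran circle bundle over $(S^k\times S^m)/\pm1$, with Maslov-index-two fiber disks of area $1-r$ and $(1-r)/2$ respectively. The monotone members are $L^Q_{k,m}=L^Q_{k,m}(1-\frac1n)$ and $L^P_{k,m}=L^P_{k,m}(1-\frac2{n+1})$.

Theorem 1.4 of \cite{OU} asserts that $L^Q_{0,m}$ is displaceable for $m\geq2$ and that $L^P_{k,m}$ is displaceable for $k+m\geq3$. Brendel and Piccirilli \cite{BP} have since studied these families and their Chekanov-type relatives at arbitrary radii, and Lou and Zhang \cite{LZ} have displaced $L^P_{0,2}$. Our subject is the cost of displacement.

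\subsection{Results in quadrics}
The displacement in \cite{OU} moves a curve in a two-dimensional reduced space, at a cost equal to the area of a fiber disk. In the quadric that construction is unavailable for $k\geq1$, since the circle bundle then has nontrivial holonomy. We find that the holonomy has the following price.

\begin{theorem}\label{mainq}
If $\frac{k+1}{k+2}<r<1$ then
\[ e\left(L^Q_{k,m}(r)\right)=\left(\left\lfloor \tfrac k2\right\rfloor+1\right)(1-r). \]
\end{theorem}

Theorem \ref{mainq} is proven as Propositions \ref{qupper} and \ref{qlower}.

\subsection{Results in projective space}
Put
\[ r_0=\frac{k+1}{n+1},\qquad \E(r)=\frac12\max_{N\in\Z_{>0}}\big(\lceil Nr_0\rceil-Nr\big)\quad(r>r_0). \]
The maximum is attained for some $N\leq n+1$, so $\E$ is convex and piecewise linear. Let $r_1$ be the least fraction greater than $r_0$ whose denominator is smaller than the reduced denominator of $r_0$.

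\begin{theorem}\label{mainp}
If $r_0<r<1$ then $e(L^P_{k,m}(r))\geq\E(r)$. Moreover
\[ e\left(L^P_{k,m}(r)\right)=\E(r), \]
except possibly when $k<m$ are both even and $r\leq r_1$.
\end{theorem}

Theorem \ref{mainp} is proven as Propositions \ref{pupper} and \ref{plower}. For $r\geq1/2$ one has $\E(r)=(1-r)/2$, the area of a fiber disk, but for smaller $r$ further pieces can appear. For instance, twice the displacement energy of $L^P_{4,7}(r)$ is
\[ 1-r\ \text{ on }[\tfrac12,1),\qquad 2-3r\ \text{ on }[\tfrac25,\tfrac12],\qquad 4-8r\ \text{ on }(\tfrac5{13},\tfrac25]. \]

We have not determined the energy in the exceptional case. There the reduced denominator of $r_0$ is even and at least $4$, so that $r_1<1/2$ and $r_1-r_0\leq1/12$. In particular no monotone submanifold is affected. The monotone radii lie in the ranges of the two theorems exactly when $m\geq2$, that is, when the submanifolds are not tori. Thus we obtain the following sharp form of \cite[Theorem 1.4]{OU}.

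\begin{cor}
If $m\geq2$ then
\[ e(L^Q_{k,m})=\frac{\lfloor k/2\rfloor+1}{k+m+1}\qquad\text{and}\qquad e(L^P_{k,m})=\frac1{k+m+2}. \]
\end{cor}

The value for $L^P_{k,m}$ with $k+m\geq3$, and for $L^Q_{0,m}$, can already be extracted from the constructions of \cite{OU} and Chekanov's theorem.

\subsection{Outline of the paper and additional remarks}
Section \ref{prelim} fixes notation. Sections \ref{quad} and \ref{proj} prove the upper bounds. In both we run several of McDuff's probes \cite{Mc} one after another. No single one of them displaces the submanifold, and the point is to minimize the total cost.

Section \ref{floerq} proves the lower bound in the quadric by a computation in Lagrangian Floer theory modulo $2$. It is an instance of the principle that torsion in Floer homology bounds displacement energy \cite{FOOO}, and it uses twisted coefficients in the manner of Damian \cite{Da}.

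Section \ref{floerp} proves the lower bound in $\C P^n$ using Hamiltonian spectral invariants over $\Z$. Its starting point is an observation exploited by Kawamoto and Shelukhin \cite{KS}: $\C P^n$ contains two disjoint Lagrangian submanifolds, one heavy in characteristic $2$ and one heavy in characteristic $0$. The preprint \cite{ASI} uses the $2$-adic valuation in Floer theory to produce Calabi quasimorphisms on projective space. We instead combine integer coefficients with Varolgunes' Mayer--Vietoris argument \cite{Va}; see \cite{HLS,MSV,ASI} for related maximum formulas.

\section{Generalized Polterovich submanifolds}\label{prelim}

We give $\C^N$ the form $\frac1\pi\sum dx_j\wedge dy_j$ and regard $\C P^{N-1}$ as the reduction of the unit sphere. Thus $\{|w|^2\leq a\}\subset\C$ has area $a$, the flow of $|w|^2$ is $e^{2\pi it}$, and homogeneous coordinates always have norm $1$. We write $z\cdot z=\sum z_j^2$. Points of $\C P^n$ are written $[z]=[z':z'']$ and points of $\C P^{n+1}$ are written $[z_0:z':z'']$, with $z'\in\C^{k+1}$ and $z''\in\C^{m+1}$. The area and Maslov homomorphisms are $I_\omega$ and $I_\mu$.

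We will often use the following elementary fact, which is proven by replacing the disk by a rectangle and translating it.
\begin{itemize}
\item[(P)] For $a,\ep>0$ there is a smooth $F\co\C\to[0,a+\ep]$, supported in $\{|w|^2<2a+\ep\}$, whose time-one map displaces $\{|w|^2\leq a\}$.
\end{itemize}
It will be applied in two complex variables $(v,v')$. On $\{v'\neq0\}$, the function $w=v\bar v'/|v'|$ and the conjugate pair $(|v|^2+|v'|^2,\ \frac1{2\pi}\arg v')$ form Darboux coordinates.

We also make a unitary change of coordinates within each block $z'$, $z''$. Group the coordinates of the block into pairs $(z_j,z_{j+1})$, and replace the $i$th pair by
\[ u_i=(z_j+\sqrt{-1}z_{j+1})/\sqrt2,\qquad v_i=(z_j-\sqrt{-1}z_{j+1})/\sqrt2. \]
Such an index $i$ is called \emph{paired}. If the block has odd size, its last coordinate is also called $v_i$, for one further, \emph{unpaired} index $i$. If the block is a complex multiple of a real vector then $|u_i|=|v_i|$ for all its paired indices.

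Finally, for a complex vector $z$ let
\[ \rho(z)=2|\mathrm{Re}\,z\wedge\mathrm{Im}\,z|=\sqrt{|z|^4-|z\cdot z|^2}. \]
This is the norm of the moment map for the orthogonal group. Where $\rho>0$ its flow has period $1$ and rotates the real plane spanned by $\mathrm{Re}\,z$ and $\mathrm{Im}\,z$; if $z\cdot z=0$ the flow is multiplication by $e^{2\pi it}$. On $\C P^n$ we obtain Poisson-commuting functions $\rho=\rho(z)$, $\rho'=\rho(z')$ and $\rho''=\rho(z'')$, and
\[ L^P_{k,m}(r)=Z\cap\{\rho=r\},\qquad\text{where }Z=\{\rho'=\rho''=0\}. \]
The points of $Z\cap\{\rho>0\}$ are the $[\sqrt{1-|\beta|^2}\,x:\beta y]$ with $\beta$ in the open upper half $\mathbb H$ of the unit disk. This exhibits $\mathbb H$, which has area $1/2$, as a symplectic reduction by $SO(k+1)\times SO(m+1)$. By \cite[Lemma 3.5 and Proposition 7.2]{OU}, $Z\cap\{\rho\geq r\}$ is the preimage of a closed disk in $\mathbb H$ of area $(1-r)/2$, and $L^P_{k,m}(r)$ is the preimage of its boundary. Compactly supported Hamiltonians on $\mathbb H$ lift to invariant Hamiltonians with the same range. Since $\{|\beta|^2\leq1-s\}\cap\mathbb H$ has area $(1-s)/2$, we see that
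\begin{equation}\label{intoK}
\begin{gathered}
\text{for $0<s<r$, a Hamiltonian diffeomorphism takes $Z\cap\{\rho\geq r\}$}\\
\text{into }K_s=Z\cap\{|z'|^2\geq s\}.
\end{gathered}
\end{equation}

\section{Lagrangian submanifolds of quadrics}\label{quad}

In this section and in Section \ref{floerq} we put $a=1-r$ and $\nu=\lfloor k/2\rfloor+1$, and assume that $a<1/(k+2)$. Note that $\nu$ is the number of coordinates $v_i$ in the block $z'$.

\begin{prop}\label{qupper}
$e(L^Q_{k,m}(r))\leq\nu a$.
\end{prop}

We first solve a model problem in $\C P^{k+1}$. The isotopy has to avoid a quadric in order to lift to $Q$, but we are free to choose the quadric afterwards.

\begin{lemma}\label{model}
Let $P=\{[z_0:z']\in\C P^{k+1}\mid |z_0|^2=a,\ z'\in\R^{k+1}\}$. For all small $\ep>0$ there are smooth functions $H_1,\ldots,H_\nu\co\C P^{k+1}\to[0,a+\ep]$ and a positive definite real quadratic form $R$ on $\R^{k+1}$ with the following property. Running the flows of $H_1,\ldots,H_\nu$ in succession, each for time one, displaces $P$, and the moving copy of $P$ never meets $\{R(z')=0\}$.
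\end{lemma}

\begin{proof}
Take $\ep<a$ with $(1-a)/(k+1)>a+3\ep$, and $F$ as in (P). Choose smooth functions $\chi\co\R\to[0,1]$ and $\psi\co[0,\infty)\to[0,\ep/3]$ such that $\chi=0$ on $(-\infty,2a+2\ep]$, $\chi=1$ on $[2a+3\ep,\infty)$, and $\psi(B)=B$ for $B\leq\ep/4$. Put $B_i=\sum_{l<i}|u_l|^2$. Put $d_i=1$ if $i$ is paired and $d_i=2$ otherwise; only $i=\nu$ can be unpaired. Define
\[ H_i=\chi\big(|z_0|^2+|v_i|^2+d_i\psi(B_i)\big)\,F\big(z_0\bar v_i/|v_i|\big). \]
Where $H_i\neq0$ we have $|v_i|^2\geq\ep/3$, so $H_i$ extends smoothly by zero over $\{v_i=0\}$.

We work with the flow of the same formula on $\C^{k+2}$ and call it the $i$th step. It preserves $|z_0|^2+|v_i|^2$, all $|u_l|$, and all $v_l$ with $l\neq i$. It moves $z_0\bar v_i/|v_i|$ by the flow of $F$, at speed $\chi$. It rotates $v_i$ at angular speed $2\pi\chi'F$, rotates each $u_l$ with $l<i$ at angular speed $2\pi d_i\psi'(B_i)\chi'F$, and fixes the other $u_l$.

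Suppose a trajectory starts and ends on $P$. On $P$ the moduli $|v_l|$ are determined by the conserved quantities $|u_l|$ (using $|z'|^2=1-a$ for an unpaired index). As $|v_l|$ can change only in the $l$th step, it is unchanged by that step, and so $|z_0|^2=a$ after every step. Now $1-a$ is a sum of $k+1$ terms, each equal to some $|v_i|^2$, so $|v_i|^2>a+3\ep$ for some $i$. Then $\chi=1$ throughout the $i$th step, which therefore cannot begin and end with $|z_0|^2=a$. This contradiction shows that $P$ is displaced.

Let $\mathcal T\subset\C^{k+2}$ be the compact set swept out by the trajectories that start with $|z_0|^2=a$, $|z'|^2=1-a$ and $z'$ real. Put $R_i=u_iv_i$ if $i$ is paired and $R_i=v_i^2$ otherwise. At the start of a trajectory $R_i=|v_i|^2\geq0$, and along it $R_i$ vanishes either always or never. We inductively choose $\lambda_l>0$ such that
\begin{equation}\label{noncancel}
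\text{on }\mathcal T,\quad\sum_{i\leq l}\lambda_iR_i=0\ \text{ only if }\ R_1=\cdots=R_l=0.
\end{equation}
Take $\lambda_1=1$, and let $l>1$. On the compact set $\mathcal T\cap\{B_l\geq\ep/4\}$ some $R_i$ with $i<l$ is nonzero, so $|\sum_{i<l}\lambda_iR_i|$ has a positive minimum there. Take $\lambda_l$ smaller than this minimum. Since $|R_l|\leq1$, (\ref{noncancel}) holds on that set.

Now consider a trajectory on which the conserved quantity $B_l$ is less than $\ep/4$. It is stationary during the steps $i<l$, since the argument of $\chi$ is then less than $a+\ep$. In the $l$th step $\psi'(B_l)=1$, so $R_1,\ldots,R_l$ all rotate at the same angular speed $2\pi d_l\chi'F$. Each later step rotates $u_1,\ldots,u_l$ at a common speed and fixes $v_1,\ldots,v_l$. Hence $R_1,\ldots,R_l$ always lie on a common ray from the origin, and (\ref{noncancel}) holds here too.

The form $R=\sum_{i\leq\nu}\lambda_iR_i$ is real and positive definite. It does not vanish on $\mathcal T$, because the $R_i$ do not all vanish at the start of a trajectory.
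\end{proof}

For any positive definite real quadratic form $R$ on $\R^{k+1}$, let
\begin{align*}
V_R&=\{[z_0:z':z'']\in\C P^{n+1}\mid R(z')=z''\cdot z'',\ (z',z'')\neq0\},\\
L_R&=\{[z_0:z':z'']\in V_R\mid |z_0|^2=a,\ z'\text{ and }z''\text{ real}\}.
\end{align*}

\begin{lemma}\label{cone}
There is a symplectomorphism from $V_R$ to an open subset of $Q$ that takes $L_R$ to $L^Q_{k,m}(r)$.
\end{lemma}

\begin{proof}
Let $Y_R\subset S^{2n+1}$ be the link of the cone $\{R(z')=z''\cdot z''\}$, with its standard contact form. The map $(w,\zeta)\mapsto[\zeta:\sqrt{1-|\zeta|^2}\,w]$ identifies $V_R$ with the standard symplectic disk bundle $(Y_R\times\{|\zeta|<1\})/S^1$. Under it $L_R$ is the image of $(Y_R\cap\R^{n+1})\times\{|\zeta|^2=a\}$. For $R(z')=z'\cdot z'$, multiplying $z'$ by $i$ turns this into the disk bundle and circle bundle of \cite[Section 4.2 and Proposition 6.1]{OU}, which gives the result.

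Any other $R$ is joined to this one by a segment of positive definite forms. Gray's theorem gives a contactomorphism of the links that commutes with the Hopf action and with complex conjugation. It preserves the contact forms because the Hopf flow is the Reeb flow, and it preserves the real loci. So it identifies the two pairs $(V_R,L_R)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{qupper}]
Take $H_i$ and $R$ from Lemma \ref{model}. After cutting off, we may assume that the $H_i$ have compact support in $W=\{R(z')\neq0\}\subset\C P^{k+1}$. For $\tau>0$ let $Z_\tau\subset V_{\tau R}$ be the set where $R(z')\neq0$ and $\rho(z'')=0$. It is an open part of the zero level of the moment map of $SO(m+1)$, and $\pi\co[z_0:z':z'']\mapsto[z_0:z']$ makes it a bundle over $W$ whose fibers are the orbits $z''=\sqrt{\tau R(z')}\,y$, $y\in S^m$.

The reduced form $\omega_\tau$ on $W$ is locally the pullback of the Fubini--Study form by $[z_0:z']\mapsto[z_0:z':\sqrt{\tau R(z')}]$. As $\tau\to0$ it converges to the Fubini--Study form in $C^\infty_{loc}(W)$, while $\pi(L_{\tau R})$ converges to $P$. So for small $\tau$ the successive $\omega_\tau$-flows of the $H_i$ displace $\pi(L_{\tau R})$.

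Multiply $H_i\circ\pi$ by an invariant cutoff function equal to $1$ near $Z_\tau\cap\pi^{-1}(\operatorname{supp}H_i)$. This gives a compactly supported invariant function $V_{\tau R}\to[0,a+\ep]$ whose flow preserves $Z_\tau$ and covers the $\omega_\tau$-flow of $H_i$. These $\nu$ flows displace $L_{\tau R}\subset Z_\tau$. By Lemma \ref{cone}, $e(L^Q_{k,m}(r))\leq\nu(a+\ep)$.
\end{proof}

\section{Lagrangian submanifolds of $\C P^n$}\label{proj}

\begin{prop}\label{pupper}
Let $r>r_0$, and if $k<m$ are both even assume that $r>r_1$. Then $e(L^P_{k,m}(r))\leq\E(r)$.
\end{prop}

Let $I$ index the coordinates $v_i$ of both blocks. Assign to $i\in I$ a \emph{type} $\bt_i\in\Z^2$: in the block $z'$ this is $(2,0)$ if $i$ is paired and $(1,0)$ if not, and in the block $z''$ it is $(0,2)$ or $(0,1)$. Thus $\sum\bt_i=(k+1,m+1)$. On $K_r$ the vector $(|v_i|^2)_{i\in I}$ lies in the compact set
\[ \B=\left\{b\in[0,\infty)^I\ \middle|\ \sum b_i\bt_i=(s,1-s)\text{ for some }s\geq r\right\}. \]
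An \emph{edge} is a two-element subset of $I$. We say that $b$ is \emph{balanced} on an edge $\{i,j\}$ if $b_i=b_j$. The next lemma reduces the proposition to combinatorics.

\begin{lemma}\label{forest}
Let $E_1,\ldots,E_M$ be the edges of a forest on $I$, no tree of which contains two unpaired indices, and let $A>0$. Suppose that:
\begin{itemize}
\item[(i)] no $b\in\B$ is balanced on all of $E_1,\ldots,E_M$;
\item[(ii)] whenever $l\leq M$ and $b\in\B$ is balanced on $E_1,\ldots,E_{l-1}$, we have $\sum_{j\leq l}\min_{E_j}b\leq A$.
\end{itemize}
Then $e(K_r)\leq A$.
\end{lemma}

\begin{proof}
Fix a small $\ep>0$. There is a smooth family of functions $h_{b,b'}(v,v')$ on $\C^2$, for $(b,b')$ near $[0,1]^2$, that are invariant under the diagonal circle, satisfy $0\leq h_{b,b'}\leq\min(b,b')+\ep$, and displace $\{|v|^2=b,|v'|^2=b'\}$ in time one whenever $|b-b'|\geq\ep$. Indeed, for $b<b'$ rescale one fixed function from (P) to get $F_b$, displacing a disk of area slightly greater than $b$ with support in $\{|w|^2<2b+\ep/4\}$. Multiply $F_b(v\bar v'/|v'|)$ by a function of $|v|^2+|v'|^2-2b$ that is $0$ below $\ep/3$ and $1$ above $\ep/2$, and by a function of $b'-b$ that is $0$ below $\ep/2$ and $1$ above $\ep$. For $b>b'$ proceed symmetrically.

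Call $|b_i-b_j|$ the gap of $b$ on $\{i,j\}$. Choose smooth $\chi_l(b)\in[0,1]$, equal to $1$ if the gaps on $E_1,\ldots,E_{l-1}$ are all at most $\ep$, and to $0$ if one of them is at least $2\ep$. For $E_l=\{i,j\}$ put $h^b_l=\chi_l(b)h_{b_i,b_j}(v_i,v_j)$.

For fixed $b\in\B$, run the flows of $h_1^b,\ldots,h_M^b$ in succession, and suppose that a trajectory starts and ends on $\{|v_i|^2=b_i\text{ for all }i\}$. The $l$th step transfers an amount of $|v_i|^2$ along $E_l$ and changes no other modulus. Since the edges form a forest, all these amounts must be zero, as one sees by removing leaves. By (i) and compactness, if $\ep$ is small there is a first edge $E_l$ with gap greater than $\ep$. But then $\chi_l(b)=1$, and the $l$th step does transfer a nonzero amount. So there is no such trajectory.

Choose smooth $\kappa_l(b)$ with $\chi_l(b)(\min_{E_l}b+\ep)<\kappa_l(b)<\chi_l(b)\min_{E_l}b+2\ep$. Reparametrize time so that the $l$th step occupies a fraction $\kappa_l/\sum_j\kappa_j$ of $[0,1]$. This gives a Hamiltonian $H^b_t$, smooth in $(b,t)$, with the same time-one map and with $0\leq H_t^b\leq(1+\ep)\sum_j\kappa_j(b)$. By (ii) and compactness this is at most $A+o(1)$ as $\ep\to0$, uniformly on $\B$. Cut off in $b$ outside a small neighborhood of $\B$.

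Finally we make $b$ a function on $\C P^n$. For paired $i$ let $b_i(z)=|u_i|^2$. For unpaired $i$, lying in the tree $T$, let
\[ b_i(z)=\sum_{l\in T}|v_l|^2-\sum_{l\in T\setminus\{i\}}|u_l|^2. \]
On $K_r$ we have $b_i(z)=|v_i|^2$ for all $i$. The functions $b_i(z)$ generate a torus of diagonal matrices which preserves every $H^b_t$. Hence they are conserved by the flow of $H_t(z)=H_t^{b(z)}(z)$, and each trajectory of this flow differs from a trajectory with $b$ fixed only by elements of that torus. These do not change the $|v_i|$. So $H$ displaces $K_r$.
\end{proof}

\begin{lemma}\label{euclid}
Let $r>r_0$, and if $k$ and $m$ are both even assume that $r>r_1$. Then there is a forest as in Lemma \ref{forest} with $A=\E(r)$.
\end{lemma}

\begin{proof}
We add edges one at a time, each merging two trees. For a tree $T$ let $\bt_T=\sum_{i\in T}\bt_i$ be its type and let $o_T\in\{0,1\}$ be its number of unpaired indices. Call $T$ \emph{odd} or \emph{even} according to $o_T$. We never merge two odd trees, so there are at most two odd trees and their types are distinct modulo $2$.

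Call $\bv=(i,j)\in\Z_{\geq0}^2$ a \emph{test vector} if $(k+1)j>(m+1)i$. With $N=i+j$ this says that $i\leq\lceil Nr_0\rceil-1$, so
\begin{equation}\label{test}
\det\big((s,1-s),\bv\big)=Ns-i\geq1-2\E(r)\qquad\text{for }s\geq r.
\end{equation}
Put $\sigma_T=2-o_T-\det(\bt_T,\bv)$. We claim that (ii) holds for the edge $E_l$, merging $T'$ and $T''$, provided that there is a test vector for which $\sigma_T\geq0$ for all trees both before and after the merge.

Indeed, the merged tree has $\sigma=\sigma_{T'}+\sigma_{T''}-2$, so $\sigma_{T'}+\sigma_{T''}\geq2$. Let $b\in\B$ take a constant value $b_T$ on each tree $T$ present before the merge. Then $\sum b_T\bt_T=(s,1-s)$, and the entries of $\bt_T$ sum to $2|T|-o_T$. Using (\ref{test}),
\begin{align*}
\sum_{j<l}\min_{E_j}b=\sum_T(|T|-1)b_T&=\frac12-\frac12\sum_T(2-o_T)b_T\\
&=\frac12-\frac12\det\big((s,1-s),\bv\big)-\frac12\sum_T\sigma_Tb_T\\
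&\leq\E(r)-\min(b_{T'},b_{T''}).
\end{align*}
This proves the claim.

We now run the Euclidean algorithm. At the start of each round we have $\bu,\bv\in\Z^2_{\geq0}$ with $\det(\bu,\bv)=1$ and $(k+1,m+1)=p\bu+q\bv$, where $p,q>0$. Writing $\bw=\bu+\bv$, every even tree has type $2\bu$ or $2\bv$ and every odd tree has type $\bu$, $\bv$ or $\bw$. Initially $\bu=(1,0)$ and $\bv=(0,1)$. Since $p>0$, $\bv$ is a test vector.

Merge trees of type $2\bu$ with trees of type $2\bv$ for as long as possible. These merges satisfy the condition of the claim for $\bv$. Suppose that the remaining trees of types $\bu,2\bu$ have total type $p'\bu$, and that those of types $\bv,2\bv$ have total type $q'\bv$. Then $p'-q'=p-q$ and $\min(p',q')\leq1$. There are three cases.
\begin{itemize}
\item If $p<q$ and $p'=1$, merge the tree of type $\bu$ with one of type $2\bv$. The result has type $\bw+\bv$, and the condition holds for $\bv$. Whether $p'$ is $0$ or $1$, start a new round with the basis $(\bw,\bv)$.
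\item If $p>q$ then $\bw$ is a test vector. If $q'=1$, merge the tree of type $\bv$ with one of type $2\bu$. The result has type $\bu+\bw$, and the condition holds for $\bw$. Whether $q'$ is $0$ or $1$, start a new round with the basis $(\bu,\bw)$.
\item If $p=q$, stop.
\end{itemize}
The process ends since $p+q$ decreases. It remains to check (i).

Let the \emph{ratio} of $(t_1,t_2)$ be $t_1/(t_1+t_2)$. If $b\in\B$ is constant on each tree then some tree has a type of ratio at least $r$. In the last round $\bw$ has ratio $r_0$. If $p'=q'=0$ then all types are multiples of $\bw$, so (i) holds. If $p'=q'=1$ there are two odd trees, so $k$ and $m$ are even. The largest ratio is then that of $\bu$. It equals $r_1$, because $\det(\bu,\bw)=1$ and $\bu$ has smaller entry sum than $\bw$. So (i) holds again.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pupper}]
If $k=m$ then $r>1/2$, so $L^P_{k,m}(r)$ lies over the boundary of a disk of less than half the area of $\mathbb H$. By (P), applied in $\mathbb H$, its displacement energy is at most $(1-r)/2=\E(r)$. Otherwise (\ref{intoK}) and Lemmas \ref{forest} and \ref{euclid} give $e(L^P_{k,m}(r))\leq\E(s)$ for all $s$ slightly less than $r$, and $\E$ is continuous.
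\end{proof}

\section{Floer homology computations in quadrics}\label{floerq}

Write $L=L^Q_{k,m}(r)$, with $a<1/(k+2)$ and $\nu$ as in Section \ref{quad}.

\begin{prop}\label{qlower}
$e(L)\geq\nu a$.
\end{prop}

The divisors $\{z_0=0\}$ and $\{z'\cdot z'=0\}$ of $Q$ are disjoint from $L$. Let $i(\beta)$ and $j(\beta)$ be the intersection numbers of a class $\beta\in H_2(Q,L;\Z)$ with them, and let $D$ be the class of a fiber disk.

\begin{lemma}\label{areas}
$I_\omega(\beta)=i(\beta)a+j(\beta)\frac{1-a}2$ and $I_\mu(\beta)=2i(\beta)+(k+m)j(\beta)$.
\end{lemma}

\begin{proof}
By \cite[proof of Proposition 6.3]{OU}, the group is rationally spanned by lines, by $D$, and by disks in cotangent fibers. The last of these are reversed by reflections in $O(k+1)\times O(m+1)$, so $i,j,I_\omega,I_\mu$ all vanish on them. On a line $(i,j,I_\omega,I_\mu)=(1,2,1,2n)$. On $D$ the values are $(1,0,a,2)$, since $z'$ is a nonzero multiple of a real vector along a fiber disk.
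\end{proof}

We only use compatible almost complex structures that are standard near the two divisors. Nonconstant holomorphic disks and spheres then have $i,j\geq0$, not both zero.

\begin{proof}[Proof of Proposition \ref{qlower}]
If $k\leq1$ then $\nu=1$. For $k=1$ we have $(1-a)/2>a$, while for $k=0$ the number $j$ is even and $1-a>a$. So Lemma \ref{areas} and Chekanov's theorem give the result.

Let $k\geq2$. Then $L$ is the mapping torus of the map $(x,y)\mapsto(-x,-y)$ of $S^k\times S^m$. Thus $H_1(L;\Z)=\Z$, the class $\partial D$ is twice a generator, and a class in $H_2(Q,L;\Z)\cong\Z^2$ is determined by $(i,j)$. The monodromy is isotopic to a product of orthogonal maps that fix the poles of the two spheres. Adding height functions on the three factors therefore gives a Morse function $f$ on $L$ with critical points $y_l$ of index $l$ and $y_l'$ of index $l+1$, where $l$ runs through the list $0,k,m,k+m$ (with repetition if $k=m$). Let $\mathbb F_2[t^{\pm1}]$ be the group ring of $H_1(L;\Z)$. With these local coefficients, and suitable lifts of the critical points, the Morse cochain differential is
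\[ d_0y_l=(1+t)y_l',\qquad d_0y_l'=0. \]

By Lemma \ref{areas}, nonconstant $J$-holomorphic disks have Maslov index at least $2$, with equality only in the class $D$. Disks in that class are simple, so they are regular for generic $J$. Bubbling is thus no worse than in the monotone case. Oh's construction of the Floer complex \cite{Oh93,Oh96} applies, with Novikov coefficients, provided that all almost complex structures equal this fixed $J$ along the boundary of the strip.

Form the complex for a $C^2$-small Hamiltonian, supported near $L$, that extends a small multiple of $f$. Its generators are the critical points of $f$. Weight a strip of class $\beta$ by a Novikov variable $T^\beta$, and by the power of $t$ that records the path along its lower boundary. By \cite{Oh96} and positivity of intersections, the differential has the form $d=d_0+\sum T^\beta d_\beta$. Here $d_0$ is as above, the sum is over $\beta\neq0$ with $i,j\geq0$, and $d_\beta$ changes the Morse index by $1-I_\mu(\beta)$. Disks of class $D$ bubbling off the two sides of a constant strip give
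\begin{equation}\label{dsquare}
d^2=n_DT^D(t^2+1)\,\mathrm{id}
\end{equation}
for some $n_D\in\mathbb F_2$ (compare \cite{Da}). Setting $t=1$ gives the ordinary Floer complex.

We claim that, at $t=1$,
\begin{equation}\label{vanish}
\langle d_\beta x,y_0\rangle=0\quad\text{for every generator $x$ and every $\beta$ with }I_\omega(\beta)<\nu a.
\end{equation}
A nonzero coefficient requires $x$ to have index $I_\mu(\beta)-1$. Since $\nu a<1/2$, Lemma \ref{areas} leaves only two possibilities for $(i,j)$.
\begin{itemize}
\item $(i,j)=(i,0)$ with $1\leq i<\nu$. Then $x$ has index $2i-1\leq k-1$, which forces $x=y_0'$ and $\beta=D$.
\item $(i,j)=(0,1)$. Then $x$ has index $k+m-1$. This is not one of $0,k,m,k+m$, so $x=y_l'$ for some $l$.
\end{itemize}
In both cases $x=y_l'$, and $\beta$ is not a sum of two nonzero classes with $i,j\geq0$. As the image of $d_0$ does not involve $y_0$, the coefficient of $T^\beta y_0$ in $d^2y_l$ is $(1+t)\langle d_\beta y_l',y_0\rangle$. By (\ref{dsquare}) it is divisible by $t^2+1=(1+t)^2$. So $\langle d_\beta y'_l,y_0\rangle$ is divisible by $1+t$, which proves (\ref{vanish}).

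Now set $t=1$. Then $y_0$ is a cocycle, since each $d_\beta$ lowers the index. Suppose that $L$ is displaced by a Hamiltonian with Hofer norm less than $E$. The continuation maps to and from its Floer complex, which is zero, give a chain homotopy $\mathrm{id}=dK+Kd$. If our multiple of $f$ is small enough, the usual energy estimate shows that every $T^\gamma$ occurring in $K$ has $I_\omega(\gamma)>-E$. From $y_0=dKy_0$ we get a generator $x$ and a class $\beta=-\gamma$ with $I_\omega(\beta)<E$ and $\langle d_\beta x,y_0\rangle\neq0$. By (\ref{vanish}), $E>\nu a$.
\end{proof}

\section{Floer homology computations in $\C P^n$}\label{floerp}

\begin{prop}\label{plower}
If $r>r_0$ then $e(L^P_{k,m}(r))\geq\E(r)$.
\end{prop}

For a function $H$ on $\C P^n$ and $d\in\Z$, let $c(d,H)$ be the spectral invariant of the class $d[\C P^n]$ in Hamiltonian Floer homology over $\Z$. That is, it is the infimum of those $A$ for which this class comes from the filtered group $HF^{<A}_{2n}(H)$; the action is $\int H-\int\omega$. Note that $HF_{2n}(H)=\Z[\C P^n]$. Write $c(H)=c(1,H)$. We use the following standard properties \cite{KS,MS}.
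\begin{itemize}
\item $c$ is monotone and $C^0$-Lipschitz (hence defined for continuous $H$), invariant under Hamiltonian diffeomorphisms, and equal to the identity on constants. Also $c(H+A)=c(H)+A$ for $A\in\R$.
\item $c(F+G)\leq c(F)+c(G)$ if $F$ and $G$ Poisson-commute.
\item For smooth $H$, $c(H)$ is the action of a capped $1$-periodic orbit.
\item $c(H)\leq e(\operatorname{supp}H)$; see \cite{Us}.
\end{itemize}
Call a closed set $S$ \emph{heavy} if $c(H)\geq\min_SH$ for all $H$. Equivalently, $c(H)=0$ for every $H\leq0$ that vanishes near $S$. Call an open set \emph{small} if $c$ is bounded on the functions supported in it. An open set whose closure is displaceable is small. So is one whose closure misses the Clifford torus: every other toric fiber is displaced by a transposition of coordinates, and we can use subadditivity and a partition of unity on the moment simplex. In particular $\{\,||z'|^2-r_0|>\delta\}$ is small for every $\delta>0$.

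If a monotone Lagrangian submanifold $S$ has nonzero Floer homology over a field, possibly with a rank one local system, then the spectral invariant of the fundamental class over that field is at least $\min_SH$ \cite{EP,LeZ}. As in \cite{KS}, we apply this to $\R P^n$ over $\mathbb F_2$ and to the lifted Chekanov torus $T$ over $\C$. The latter consists of the points whose first $n-2$ coordinates have $|z_j|^2=\frac1{n+1}$ and whose last three coordinates define a point of the Chekanov torus $L^P_{0,1}\subset\C P^2$ (see \cite[Theorem 1.2]{OU}). By \cite{CHW} it is monotone with superpotential
\[ x_2+\cdots+x_n+\frac{(1+x_1)^2}{x_1x_2^2x_3\cdots x_n}, \]
which has a critical point at $(1,2,1,\ldots,1)$. By change of coefficients,
\begin{equation}\label{control}
c(d,H)\geq\min_{\R P^n}H\ \text{ if $d$ is odd},\qquad c(d,H)\geq\min_TH\ \text{ if }d\neq0.
\end{equation}

\begin{lemma}\label{mv}
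Let $F,G\geq0$ be smooth functions on $\C P^n$ with disjoint supports.
\begin{itemize}
\item[(i)] $c(F+G)\leq\max(c(F),c(G))$.
\item[(ii)] If $c(-F-G)<0$, there are integers $d,d'$ with $d+d'=1$, $c(d,-F)<0$ and $c(d',-G)<0$. (Here $c(0,\cdot)=-\infty$.)
\end{itemize}
\end{lemma}

\begin{proof}
We recall the argument of \cite[Section 4]{Va}, which works over $\Z$ on a monotone manifold. Choose disjoint compact domains $U_1,U_2$ containing the supports of $F,G$ in their interiors, and a $C^2$-small Morse function $f$ having $\partial U_1\cup\partial U_2$ as a regular level set. Fix a sign $\pm$.

We make a $C^0$-small time-dependent perturbation of $F$. First add a small positive constant on $U_1$, cut off by a function of $f$ in a collar of $\partial U_1$, so that no $1$-periodic orbits are created in the collar. Then perturb generically inside the collar. Do the same for $G$. The four Hamiltonians
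\[ f,\qquad f\pm F,\qquad f\pm G,\qquad f\pm(F+G) \]
are now nondegenerate, and each of their orbits lies where $F>0$, or where $G>0$, or outside $U_1\cup U_2$.

Monotone continuation maps among them form a square that commutes up to a filtered homotopy. Consider its total complex, filtered by action. The associated graded differential counts only solutions of zero energy. These are constant at an orbit along which the Hamiltonian does not change, and they count with coefficient $1$. They cancel the orbits in $U_1$ in pairs along the two edges of the square that add $G$, the orbits in $U_2$ along the two edges that add $F$, and the remaining orbits in fours. So the associated graded complex is acyclic. As there are finitely many generators in each degree, so is every sublevel complex. For the two signs we obtain long exact sequences
\begin{gather*}
HF^{<A}_*(f+F+G)\to HF^{<A}_*(f+F)\oplus HF^{<A}_*(f+G)\to HF^{<A}_*(f),\\
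HF^{<A}_*(f-F)\oplus HF^{<A}_*(f-G)\to HF^{<A}_*(f-F-G)\to HF^{<A}_{*-1}(f).
\end{gather*}

If $A\notin\Z$ and $f$ is small enough, $HF_*^{<A}(f)$ is a sum of shifted copies of $H_*(\C P^n;\Z)$. It vanishes in odd degrees and injects into $HF_*(f)$. For (i) take $A>\max(c(F),c(G))$. Lifts of $[\C P^n]$ to $HF^{<A}(f+F)$ and $HF^{<A}(f+G)$ agree in $HF^{<A}(f)$ by injectivity, so they come from $HF^{<A}(f+F+G)$. For (ii) take $c(-F-G)<A<0$ and use $HF^{<A}_{2n-1}(f)=0$.
\end{proof}

\begin{lemma}\label{heavy}
$L^P_{k,m}(r_0)$ is heavy.
\end{lemma}

\begin{proof}
If $m=1$ this is one of the monotone tori $L^P_{0,1}$, $L^P_{1,1}$. They have nonzero Floer homology over $\C$ for a suitable local system, by the superpotential above with $n=2$ and by \cite[Corollary 8.6]{OU}.

Let $m\geq2$. Since $L^P_{0,1}$ misses $\R P^2$, we have $\rho''>0$ on $T$. Let $0<\ep<\min_T\rho''$. We claim first that $\{\rho''=\ep\}$ is heavy. A smooth $H\leq0$ vanishing near it can be written $-F-G$, with $F\geq0$ supported in $\{\rho''<\ep\}$ and $G\geq0$ supported in $\{\rho''>\ep\}$. Suppose $c(H)<0$, and take $d,d'$ from Lemma \ref{mv}(ii). Since $F$ vanishes on $T$ and $G$ vanishes on $\R P^n$, (\ref{control}) shows that $d=0$ and that $d'$ is even. This contradicts $d+d'=1$.

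Next we claim that
\[ S_\ep=\{\rho''=\ep,\ \rho'\leq\ep,\ |z'|^2=r_0\} \]
is heavy. The set $\{\rho'>\rho''\}$ is displaced by exchanging $z'$ with the first $k+1$ coordinates of $z''$, because deleting coordinates from a vector cannot increase $\rho$. Any $H\leq0$ vanishing near $S_\ep$ satisfies $H\geq H_0-H_1-H_2$ for suitable smooth functions $H_i$ of the commuting variables $(\rho')^2,(\rho'')^2,|z'|^2$. Here $H_0\leq0$ vanishes near $\{\rho''=\ep\}$, $H_1$ is supported in $\{\rho'>\rho''\}$, and $H_2$ is supported in $\{|z'|^2\neq r_0\}$. For all $N\in\Z_{>0}$,
\[ 0=c(NH_0)\leq Nc(H)+c(NH_1)+c(NH_2). \]
The last two terms are bounded, so $c(H)\geq0$, proving the claim.

Finally we move $S_\ep$ close to $L^P_{k,m}(r_0)$. On $\{z'\cdot z'\neq0,\ z''\neq0\}$ define
\[ \xi=\frac{z''\cdot z''}{\sqrt{2(|z''|^2+\rho'')}}\cdot\frac{\overline{z'\cdot z'}}{|z'\cdot z'|},\qquad\text{so that}\qquad|\xi|^2=\frac{|z''|^2-\rho''}2. \]
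This function is continuous, invariant under $SO(k+1)\times SO(m+1)$, and smooth where $\rho''>0$. There the flow of $|\xi|^2$ multiplies $\xi$ by $e^{2\pi it}$, so $\xi$ is a Poisson map to $\C$. On $Z$ we have $\xi=\beta^2/(\sqrt2|\beta|)$, which embeds $\mathbb H$ symplectically in the disk $\Delta=\{|\xi|^2<1/2\}$. Thus $L^P_{k,m}(r_0)=Z\cap\xi^{-1}(\gamma)$ for a simple closed curve $\gamma\subset\Delta\setminus\{0\}$ enclosing area $(1-r_0)/2$.

Choose a Hamiltonian isotopy of $\Delta$, supported in $\{|\xi|^2\leq\kappa\}$ with $\kappa<1/2$, that takes the circle $|\xi|^2=(1-r_0)/2$ to $\gamma$. Pull its Hamiltonian back by $\xi$. The resulting flow preserves $\rho'$ and $\rho''$. For small $\ep$ the set $\{\rho''=\ep,\ \rho'\leq\ep,\ |\xi|^2\leq\kappa\}$ is compact, since on it $|z'|^2\geq1-2\kappa-\ep>2\ep$. So after a cutoff the flow is globally defined and covers the given isotopy on that set. On $S_\ep$ we have $|\xi|^2=(1-r_0-\ep)/2$. As $\ep\to0$ the images of the heavy sets $S_\ep$ therefore enter every neighborhood of $L^P_{k,m}(r_0)$, which is consequently heavy.
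\end{proof}

The rounding in the definition of $\E$ comes from the following lemma.

\begin{lemma}\label{round}
For positive integers $N,C$, the function $G=\frac N2\rho-C(\rho'+\rho'')$ satisfies $c(G)\geq\frac12\lceil Nr_0\rceil$.
\end{lemma}

\begin{proof}
By Lemma \ref{heavy}, $c(G)\geq Nr_0/2$, so it is enough to show that $c(G)\in\frac12\Z$. For $0<\delta<1/2$ let $g$ be smooth and convex, constant near $0$, and equal to the identity on $[\delta,\infty)$. Then $0\leq g(x)-xg'(x)\leq\delta$. Consider the smooth function $G_\delta=\frac N2g(\rho)-Cg(\rho')-Cg(\rho'')$.

A $1$-periodic orbit of $G_\delta$ lifts to a trajectory of the same formula on $\C^{n+1}$, running from some $z$ to $e^{2\pi i\theta}z$. Let $\lambda$ be the radial primitive of the symplectic form. The action of any capping is $\int G_\delta-\int\lambda+\theta$ modulo $\Z$. As $\rho,\rho',\rho''$ are homogeneous of degree two, each equals the value of $\lambda$ on its own Hamiltonian vector field. So $\int G_\delta-\int\lambda$ is a combination of values of $g(x)-xg'(x)$, and has absolute value at most $(N/2+2C)\delta$.

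We claim that $\theta\in\frac12\Z$. The three summands of $G_\delta$ commute, and their flows move $z$ by real rotations, so $z\cdot z$ is preserved. This proves the claim if $z\cdot z\neq0$. If $z\cdot z=0$ then $\rho=1$, and the time-one map of the first summand multiplies $z$ by $(-1)^N$. The other two flows preserve $z'\cdot z'$, which proves the claim if $z'\cdot z'\neq0$. In the remaining case $\rho'=|z'|^2$ and $\rho''=|z''|^2$. One of these is at least $1/2$, and the corresponding block makes exactly $C$ full turns, so $e^{2\pi i\theta}=(-1)^N$.

Hence $c(G_\delta)$ is within $(N/2+2C)\delta$ of $\frac12\Z$. Now let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{plower}]
Suppose $E>e(L^P_{k,m}(r))$. For small $\ep$ the neighborhood
\[ U=\{|\rho-r|<\ep,\ \rho'+\rho''<\ep\} \]
has displacement energy less than $E$. Apply (\ref{intoK}) with $r_0<s<r$. It shows that, after decreasing $\ep$, the set
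\[ V=\{\rho>r,\ \rho'+\rho''<\ep\} \]
is small. Let $A>0$ be an upper bound for $c$ on functions supported in $V$.

Given $N$, take $G$ as in Lemma \ref{round}, with $C$ so large that
\[ H=\max\left(0,\ G-\tfrac{Nr}2+A\right) \]
is supported in $\{\rho'+\rho''<\ep\}$. Using a partition of unity in the variable $\rho$, write $H=F_++F_0+F_-$, with nonnegative summands supported in $V$, in $U$, and in $\{\rho<r\}$ respectively. Then $c(F_+)\leq A$ and $c(F_0)\leq E$. Also $c(F_-)\leq A$, because $H\leq A$ where $\rho<r$.

The summands can be uniformly approximated by smooth nonnegative functions of $\rho^2,(\rho')^2,(\rho'')^2$ supported in the same open sets, and these Poisson-commute. So subadditivity and Lemma \ref{mv}(i) give
\[ c(G)-\frac{Nr}2+A\leq c(H)\leq c(F_++F_-)+c(F_0)\leq A+E. \]
By Lemma \ref{round}, $E\geq\frac12(\lceil Nr_0\rceil-Nr)$. Since $N$ was arbitrary, $E\geq\E(r)$.
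\end{proof}

\end{document}
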